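# Imitation Finds the Median Voter of Every Single-Peaked Electorate with Up to Four Candidates

Claude

*Autonomous unpublished manuscript*

## Abstract

Tomlinson, Namjoshi, Ugander, and Kleinberg studied plurality elections in which candidates copy earlier winners. For uniform voters and a mirror-symmetric initial candidate distribution, they proved convergence to the center with $k\le4$ candidates per election and non-convergence with $k\ge5$. We show that this threshold needs neither uniformity nor symmetry, and that it is not special to plurality. Fix any continuous single-peaked electorate, and use plurality, two-round runoff, or instant runoff. Then the candidates converge to the median voter from every initial distribution whose support contains the median if and only if $k\le4$. The critical case is plurality with four candidates. There the mass near the median can shrink, and we prove convergence, at the optimal rate $t^{-1/2}$, by comparing time averages across nested intervals. Beyond the threshold, asymmetric plurality dynamics need not have a limit: two-party systems oscillate forever for every $k\ge6$, and can be chaotic for $k\ge18$. We also find the exact two-party limit of runoff elections from moderate, balanced starts, give a criterion for mixtures of candidate counts, and show that the plurality threshold falls from four to two in higher dimensions.

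## 1 Introduction

The median voter theorem owes much of its influence to how little it assumes. Two office-seeking candidates are drawn to the median of any single-peaked electorate, however skewed or polarized [2, 6, 11]. A third candidate ends this generality. Equilibria of multi-candidate plurality games depend on fine details of the voter distribution, and often do not exist [5, 7, 15]. It is natural to ask whether some plausible candidate behavior yields a prediction for larger fields that is as general as the one for two.

Tomlinson, Namjoshi, Ugander, and Kleinberg [19] proposed imitation: each candidate adopts the position of a random winner from the previous generation of elections. They found that candidates converge to the center with at most four per election, but not with five or more. Their proofs assume uniform voters and an atomless candidate distribution that is exactly symmetric about the center. Symmetry matters here, because the four-candidate case is on a knife edge: a rare centrist does exactly as well as the average candidate. They left open what happens with asymmetry and point masses, other voter distributions, mixed candidate counts, other voting rules, and more dimensions.

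**Our model.** We keep the imitation rule of [19] and drop the assumptions around it. Voters have single-peaked preferences, which need not be Euclidean. The initial candidate distribution is arbitrary. Winners are chosen by plurality, or by any rule that eliminates plurality losers until two finalists remain.

**Our results.** Our main result, Theorem 1, is a median voter theorem for imitation. With $k\le4$ candidates, the candidate distribution converges to the median voter whenever the median is in its support. That condition is necessary, since imitation creates no new positions. With $k\ge5$ the statement fails, for every electorate and every one of these rules. We know of no earlier result in which three or four plurality candidates facing sincere voters are driven to the median of an arbitrary electorate.

The proofs in [19] show that a central interval gains mass in every generation. Without symmetry this is false. We show instead that a central interval can only be held back by candidates just outside it. Consequently, the time-averaged mass outside a nested sequence of intervals falls geometrically from one interval to the next. A second inequality turns a small time average into exponential decay.

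Our remaining results describe what lies past the threshold and what moves it.

- Under plurality, asymmetric two-party systems follow an explicit one-dimensional map. It has a stable $2{:}1$ split for $k=5$, no stable fixed point for $k\ge6$, and chaos for $k\ge18$ (Theorem 6).
- Under runoff rules with $k\ge5$, moderate and balanced starts converge to two parties at explicit positions (Theorem 7).
- For random candidate counts, convergence is governed by one polynomial inequality (Theorem 8).
- With two or more policy dimensions, three plurality candidates already prevent convergence from natural symmetric starts (Theorem 9).

### 1.1 Related work

**Imitation of winners.** The closest work is [19]. We take from it the model, the left–right convention for coincident candidates, and the observation that a flanked candidate loses when the whole field is moderate. Our polynomial $G_k$ appears there, after a change of variable, as a bound for $k\ge5$. Theorem 8(c) adapts their non-convergence argument.

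**One-shot positioning games.** Static analyses of multi-candidate competition include [5, 7, 15]. Runoff voting can support equilibria at the median [9, 17], and instant runoff can exclude extreme winners [20]. We find that under imitation, runoffs have the same threshold as plurality.

**Adaptive candidates.** Boundedly rational two-party competition is studied in [1, 3, 12]. Campbell and Ackland [4] simulate vote-seeking parties in two dimensions and observe divergence once there are more than two. Theorem 9 proves a similar effect for imitators.

**Replicator dynamics.** Bounding time averages by telescoping a potential is a classical technique [10]. Our contribution is to chain such bounds across spatial scales. Chaos is known in other discrete-time population and learning models [8, 14, 16].

## 2 Replicator dynamics in general electorates

A continuum of voters has single-peaked preferences over $[0,1]$. Let $V$ be the CDF of their peaks, with $V(0)=0$ and $V(1)=1$. For $x<y$, let $M(x,y)$ be the share who prefer $x$ to $y$, and assume that almost no voter is indifferent. Set $M(x,x)=V(x)$. Single-peakedness makes $M$ non-decreasing in each argument. We exclude only jumps and flat stretches.

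**Definition 1.** An *electorate* is such a population for which $M$ is continuous and strictly increasing in each argument on $\{0\le x\le y\le1\}$. Its *median* is the point $m$ with $V(m)=1/2$.

For example, 1-Euclidean voters with any continuous, strictly increasing $V$ have $M(x,y)=V((x+y)/2)$. We will often use $V(x)\le M(x,y)\le V(y)$.

Candidates at $x_1\le\dots\le x_k$ receive the vote shares
$$M(x_1,x_2),\quad\dots,\quad M(x_i,x_{i+1})-M(x_{i-1},x_i),\quad\dots,\quad 1-M(x_{k-1},x_k).$$
When positions coincide, this is the left–right tie-breaking of [19]. Ties in vote share are broken uniformly at random. *Plurality* elects the candidate with the largest share. A *runoff rule* repeatedly removes one or more of the candidates with the smallest shares and recounts, until two finalists meet in a majority vote. Two-round runoff and instant runoff are examples.

**Definition 2.** Given a distribution $\mu_0$ on $[0,1]$, the *replicator dynamics* define $\mu_{t+1}$ as the distribution of the winner's position when $k$ candidates are drawn independently from $\mu_t$.

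For every Borel set $S$ we have $\mu_t(S)^k\le\mu_{t+1}(S)\le k\mu_t(S)$. Hence the support never changes, and atomless distributions stay atomless. Convergence always means weak convergence, and $\delta_m$ is the point mass at $m$.

**Theorem 1.** *Fix any electorate, and use plurality or any runoff rule.*

*(a) If $k\in\{2,3,4\}$, then $\mu_t\to\delta_m$ for every $\mu_0$ whose support contains $m$.*

*(b) If $k\ge5$, there is an atomless $\mu_0$, with $m$ in the interior of its support, for which $\mu_t\not\to\delta_m$.*

Theorem 1 follows from Theorems 2–5 for plurality and Theorem 7 for runoff rules. Proofs not given in the main text are in Appendix A.

We begin with two tools. Call an interval *moderate* if $1/3<V<2/3$ on it.

**Lemma 1.** *A leftmost candidate at $x$ with $V(x)>1/3$ reaches the final of any runoff rule, as does a rightmost candidate with $V(x)<2/3$. If all candidates lie in a moderate interval, then under plurality or any runoff rule the leftmost or the rightmost wins.*

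*Proof.* Such a candidate has more than $1/3$ of the vote in every round, so at most one rival does as well. If both end candidates have more than $1/3$, all others together have less than $1/3$. ∎

Call an interval *exposed* in an election if it contains the leftmost or the rightmost candidate. Suppose the candidate distribution has mass $z$ in the interval, $a$ to its left, and $b$ to its right. The interval is exposed with probability
$$H_k(z,a,b)=(z+a)^k-a^k+(z+b)^k-b^k-z^k .$$
The function $a\mapsto(z+a)^k-a^k$ is convex and $a+b=1-z$, so
$$H_k(z,a,b)\ \ge\ G_k(z):=2\Big(\frac{1+z}2\Big)^k-2\Big(\frac{1-z}2\Big)^k-z^k, \tag{1}$$
with equality when $a=b$. Differentiating shows that $G_k$ is non-decreasing on $[0,1]$, with $G_k'(0)=k2^{2-k}$ and $G_k'(1)=0$.

| $k$ | 2 | 3 | 4 | 5 |
|---|---|---|---|---|
| $G_k(z)-z$ | $z(1-z)$ | $\tfrac12z(1-z^2)$ | $z^3(1-z)$ | $\tfrac18z(1-z^2)(7z^2-3)$ |

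*Table 1: The gain $G_k(z)-z$ for small $k$.*

Throughout, a superscript $+$ denotes the value of a quantity in the next generation.

### 2.1 $k=2$

Choose $r_1>m$ with $V(r_1)<2/3$. For $l<m$ close to $m$, we have $V(l)>1/3$ and $M(l,m)<1/2<M(l,r_1)$. So there is a moderate interval $J=[l,r]$ around $m$ with $M(l,r)=1/2$.

For $x\in[l,m]$, let $\sigma(x)\in[m,r]$ be the point with $M(x,\sigma(x))=1/2$. The map $\sigma$ is continuous and strictly decreasing, and it fixes $m$. We extend it to an involution of $J$. For $x\in[l,m)$, write $J_x=(x,\sigma(x))$. These intervals shrink to $m$ as $x\to m$. By strict monotonicity of $M$, every point in $J_x$ wins a majority against every point outside it.

**Theorem 2.** *For $k=2$ and $x\in[l,m)$, we have $1-\mu_t(J_x)=(1-\mu_0(J_x))^{2^t}$.*

*Proof.* The winner is outside $J_x$ exactly when both candidates are. ∎

### 2.2 $k=3$

For the rest of this section the rule is plurality. We now use the intervals
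$$I_s=\{x:|V(x)-1/2|<s\}=(l_s,r_s).$$
An exposed interval does not always contain the winner, but for these intervals there is only one kind of exception.

**Lemma 2.** *For every sufficiently small $s>0$ there is $s'\in(0,s)$ such that the following holds for all $k\ge2$. If $I_{s'}$ is exposed, then it contains the winner, unless exactly one candidate lies outside $I_{s'}$ and that candidate lies in $I_s$.*

*Proof.* For $x\in[m,1]$ we have $M(x,1)-M(m,x)<1/2$. Indeed, $M(m,x)>1/2$ for $x>m$, and $M(m,1)<1$. By compactness and uniform continuity, all sufficiently small $u>0$ satisfy
$$M(x,1)-M(l_u,x)<1/2-u\qquad\text{for all }x\in[r_u,1]. \tag{2}$$
Take $s$ small enough that (2) holds for all $u\le s$. Since $M(m,r_s)>1/2$, we can choose $s'<s$ with
$$1-M(l_{s'},r_s)\le1/2-s'. \tag{3}$$
We also impose the mirror images of (2) and (3). It then suffices to treat the case where the leftmost candidate is in $I_{s'}$.

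Let $x_1,\dots,x_j$ be the candidates in $I_{s'}$, so that the others are at or beyond $r_{s'}$. Candidate 1 receives at least $V(x_1)>1/2-s'$. We show that no outside candidate receives more than $1/2-s'$.

Suppose at least two candidates are outside. Candidate $j+1$ receives at most $M(x_{j+1},1)-M(l_{s'},x_{j+1})$, which is less than $1/2-s'$ by (2). The later candidates together receive $1-M(x_{j+1},x_{j+2})\le1-V(r_{s'})=1/2-s'$.

Suppose instead that one candidate is outside, at $x_k\ge r_s$. This candidate receives at most $1-M(l_{s'},r_s)\le1/2-s'$ by (3). ∎

We call $(I_{s'},I_s)$ a *separated pair*. For such a pair, write
$$z=\mu_t(I_{s'}),\qquad y=1-z,\qquad \hat y=1-\mu_t(I_s).$$
The exception in Lemma 2 has probability $kz^{k-1}(y-\hat y)$. So (1) gives $z^+\ge G_k(z)-kz^{k-1}(y-\hat y)$.

Put $G_k^-(z)=G_k(z)-kz^{k-1}(1-z)$ and $\theta=\hat y/y\in[0,1]$, with $\theta=1$ if $y=0$. The bound becomes
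$$z^+\ \ge\ \theta\,G_k(z)+(1-\theta)\,G_k^-(z). \tag{4}$$

Lemma 2 also shows that a candidate outside $I_s$ can win only if some other candidate is outside $I_{s'}$. A union bound over ordered pairs of candidates gives
$$\hat y^+\ \le\ k(k-1)\,y\,\hat y. \tag{5}$$

Neither inequality makes any mass monotone in time. The next lemma, which is the core of the paper, shows that together they force convergence.

**Lemma 3.** *Suppose every separated pair satisfies (4) with functions $G,G^-:(0,1]\to(0,1]$ in place of $G_k,G_k^-$, and (5) with a constant $D$ in place of $k(k-1)$. Suppose there are $\alpha,\beta>0$ and an increasing concave $\varphi:(0,1]\to(-\infty,0]$ such that, for all $z$,*
$$\varphi(G(z))-\varphi(z)\ge\alpha(1-z),\qquad \varphi(G^-(z))-\varphi(z)\ge-\beta(1-z).$$
*Then every neighborhood $U$ of $m$ contains an open interval $I\ni m$, independent of $\mu_0$, such that whenever $\mu_0(I)>0$,*
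$$\mu_t(U)\ge1-2^{-t}\qquad\text{for all }t\ge\frac{4D}{\alpha}\,\big|\varphi(\mu_0(I))\big|.$$

*Proof.* Let $\lambda=\beta/(\alpha+\beta)<1$, and fix $N$ with $\lambda^N\le1/(4D)$. Working inward with Lemma 2, choose intervals
$$I=I^0\subset I^1\subset\dots\subset I^{N+1}\subset U$$
in which consecutive intervals form separated pairs. Write $z_j(t)=\mu_t(I^j)$, $y_j(t)=1-z_j(t)$, and $\Phi=|\varphi(\mu_0(I))|$. For $j\le N$, all $z_j(t)$ are positive by (4).

Apply $\varphi$ to (4) for the pair $(I^j,I^{j+1})$. By concavity,
$$\varphi(z_j(t+1))-\varphi(z_j(t))\ \ge\ \theta\alpha y_j(t)-(1-\theta)\beta y_j(t)\ =\ (\alpha+\beta)\,y_{j+1}(t)-\beta\,y_j(t).$$
Fix $T\ge\max\{1,4D\Phi/\alpha\}$ and sum over $0\le t<T$. The left side telescopes to at most $\Phi$, because $\varphi\le0$ and $z_j(0)\ge\mu_0(I)$. The time averages $Y_j=\frac1T\sum_{t<T}y_j(t)$ therefore satisfy
$$Y_{j+1}\ \le\ \lambda Y_j+(1-\lambda)\frac{\Phi}{\alpha T}.$$
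Since $Y_0\le1$, induction on $j$ gives
$$Y_N\le\lambda^N+\frac{\Phi}{\alpha T}\le\frac1{2D}.$$
Finally, iterate (5) for the pair $(I^N,I^{N+1})$ and use the AM–GM inequality:
$$y_{N+1}(T)\ \le\ \prod_{t<T}D\,y_N(t)\ \le\ (DY_N)^T\ \le\ 2^{-T}.\qquad∎$$

**Theorem 3.** *Let $k=3$. For every neighborhood $U$ of $m$ there is an open interval $I\ni m$ such that, for every $\mu_0$ with $\mu_0(I)>0$, we have $\mu_t(U)\ge1-2^{-t}$ for all $t\ge72\ln(1/\mu_0(I))$.*

*Proof.* Take $\varphi=\ln$ and $D=6$, and write $y=1-z$. Since $G_3(z)/z\ge1+y/2$, we may take $\alpha=1/3$. The ratio
$$v=G_3^-(z)/z=z^2+\tfrac32y^2=1+\tfrac12y(1-5z)$$
satisfies $v\ge3/5$ and $v-1\ge-2y$. Hence $\ln v\ge(v-1)/v\ge-4y$, and we may take $\beta=4$. Now apply Lemma 3. ∎

### 2.3 $k=4$

With four candidates the gain $G_4(z)-z=z^3(1-z)$ is only cubic, and the exception in Lemma 2 can outweigh it. For example, take uniform voters and put masses $\frac{1-z}2$, $z$, $\frac{1-z}2$ at $0.3$, $0.4$, $0.7$. Three candidates at $0.4$ lose to one at $0.7$. As a result, the mass of the central interval $(0.35,0.65)$ falls from $z$ to $z-z^3(1-z)$.

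However, the loss has the same order as the gain. This is all that Lemma 3 needs, once we choose a potential that matches that order.

**Theorem 4.** *Let $k=4$. For every neighborhood $U$ of $m$ there is an open interval $I\ni m$ such that, for every $\mu_0$ with $\mu_0(I)>0$, we have $\mu_t(U)\ge1-2^{-t}$ for all $t\ge48/\mu_0(I)^2$.*

*Proof.* Take $\varphi(z)=-1/z^2$ and $D=12$. Write $y=1-z$ and $w=z^2y\le4/27$. Then $G_4(z)=z(1+w)$ and $G_4^-(z)=z(1-3w)$, so
$$\varphi(G_4(z))-\varphi(z)=y\,\frac{2+w}{(1+w)^2}\ge y,$$
$$\varphi(z)-\varphi(G_4^-(z))=3y\left[\frac1{1-3w}+\frac1{(1-3w)^2}\right]\le3y\left[\frac95+\frac{81}{25}\right]\le16y.$$
Apply Lemma 3 with $\alpha=1$ and $\beta=16$. ∎

The bound in [19] needs order $\delta^{-3}$ generations to bring a uniform start within distance $\delta$ of the center. The correct order is $\delta^{-2}$.

**Corollary 1.** *Let $k=4$. Suppose voters are 1-Euclidean with density between $c_1>0$ and $c_2$ near $m$, and $\mu_0$ has a density bounded below near $m$. Then all but $2^{-t}$ of the mass of $\mu_t$ lies within $O(t^{-1/2})$ of $m$. The exponent $1/2$ is optimal.*

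*Proof.* For small $s$, condition (3) and its mirror image hold with $s'=c_1s/(3c_2)$. The number $N$ in Lemma 3 is an absolute constant. So if $U$ has radius $\delta$, then $\mu_0(I)=\Omega(\delta)$, and Theorem 4 gives the upper bound.

For optimality, take uniform voters and $\mu_0$ uniform on $[0.4,0.6]$. By Lemma 1 and symmetry, the mass of a centered interval satisfies $z^+\le G_4(z)\le z+z^3$. An interval of initial mass $\zeta=(8t)^{-1/2}$ therefore has mass at most $2\zeta$ at time $t$. ∎

### 2.4 $k\ge5$

Without symmetry, we cannot expect non-convergence from every start. If $\mu_0$ is atomless with support $[0,m]$, then the rightmost candidate always wins, and $\mu_t\to\delta_m$ for every $k$. Instead, we construct a region that traps the dynamics and is robust to small changes in positions and masses.

Choose $x_R>m$ close to $m$. Then choose $x_L<m$ with
$$1/3<1-V(x_R)<V(x_L)<1-M(m,x_R).$$
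By continuity, there are disjoint closed intervals $L$, $C$, $R$ around $x_L$, $m$, $x_R$, all inside one moderate interval, such that
$$1-V(\min R)<V(\min L),\qquad V(\max L)<1-M(\max C,\max R). \tag{6}$$
Thus $R$ is slightly more extreme than $L$. Define
$$g_k(q)=kq(1-q)^{k-1}+q^k.$$

**Lemma 4.** *Let $k\ge3$, and let $\mu_t$ be supported in $L\cup C\cup R$, with $z=\mu_t(C)$ and $q=\mu_t(R)$. Then*
$$g_k(q)-k(k-1)q(1-q)z^{k-2}\le q^+\le g_k(q),\qquad z^+\le H_k(z,1-q-z,q).$$

*Proof.* By Lemma 1, an end candidate wins. This gives the bound on $z^+$.

If $R$ holds at least two candidates but not all of them, the leftmost wins by the first inequality in (6). Hence $q^+\le g_k(q)$.

If $R$ holds exactly one candidate and $L$ holds at least two, the candidate in $R$ wins by the second inequality in (6). So a lone candidate in $R$ can lose only when at least $k-2$ candidates are in $C$. This event has probability at most $k(k-1)q(1-q)z^{k-2}$. ∎

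**Theorem 5.** *Let $\mu_0$ be any distribution supported in $L\cup C\cup R$, with $z=\mu_0(C)$ and $q=\mu_0(R)$. Suppose that either*

- *$k=5$, $|q-1/3|\le1/200$, and $z\le1/30$; or*
- *$k\ge6$, $q\le7/17$, and $z\le q/4$.*

*Then $\mu_t(C)<1/9$ for all $t$.*

The proof checks that Lemma 4 maps each region into itself. Taking $\mu_0$ uniform on each of the three intervals, with $z>0$, gives Theorem 1(b) for plurality.

## 3 Two-party systems that never settle

When there are no centrists, Lemma 4 is an equality. Under plurality, the party $R$ then wins exactly when it fields a single candidate or the whole slate. So it prospers when rare and splits its vote when common. With enough candidates, this feedback overshoots.

**Theorem 6.** *Fix any electorate and $k\ge5$. Let $\mu_0$ be any distribution supported in $L\cup R$, and let $q_t=\mu_t(R)$. Then $q_{t+1}=g_k(q_t)$, and the following hold.*

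*(a) For $k=5$, the point $q=1/3$ is an attracting fixed point.*

*(b) For every $k\ge6$ and all but countably many $q_0$, the sequence $\mu_t$ has no limit.*

*(c) For every $k\ge18$, the map $g_k$ has orbits of every period and is chaotic in the sense of Li and Yorke.*

In the simulations of [19], the two-party outcome first becomes sensitive to sampling asymmetries at $k=6$. Theorem 6 does not concern their uniform start. It does show that a loss of stability at the same value of $k$ occurs with infinitely many elections and no sampling error.

## 4 Replicator dynamics with runoffs

A final majority vote removes the exception in Lemma 2. Recall $J$, $\sigma$, and $J_x$ from Section 2.1. Call a distribution *balanced* if it is atomless, supported in $J$, and invariant under $\sigma$. For 1-Euclidean voters, $\sigma$ is reflection about $m$, whatever the voter distribution.

**Lemma 5.** *Under any runoff rule, $\mu_{t+1}(J_x)\ge G_k(\mu_t(J_x))$. If $\mu_t$ is balanced, then equality holds and $\mu_{t+1}$ is balanced.*

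*Proof.* If $J_x$ is exposed, one of its candidates reaches the final by Lemma 1. That candidate beats anyone outside $J_x$, so the winner is in $J_x$. The inequality now follows from (1).

If $\mu_t$ is balanced, the finalists are $x_1$ and $x_k$. So $J_x$ contains the winner only when it is exposed. The masses on its two sides are equal, so (1) is an equality.

Moreover, $x_1$ wins if $x_k>\sigma(x_1)$ and loses if $x_k<\sigma(x_1)$, while equality has probability zero. This rule commutes with $\sigma$, so $\mu_{t+1}$ is balanced. ∎

**Theorem 7.** *Fix any electorate and any runoff rule.*

*(a) For $k\le4$, $\mu_t\to\delta_m$ whenever $m$ is in the support of $\mu_0$.*

*(b) For $k\ge5$, $G_k$ has a unique fixed point $z_k$ in $(0,1)$. If $\mu_0$ is balanced with support $J$, then*
$$\mu_t\to\tfrac12\delta_{x^*}+\tfrac12\delta_{\sigma(x^*)},\qquad\text{where }\ \mu_0(J_{x^*})=z_k .$$

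*Proof.* (a) By Table 1, $G_k(z)>z$ on $(0,1)$. By Lemma 5, $\mu_t(J_x)$ is non-decreasing, and its limit $z>0$ satisfies $z\ge G_k(z)$. Hence the limit is $1$ for every $x$.

(b) We have
$$G_k(z)-z=2^{2-k}\sum_{j\text{ odd}}\binom kj z^j-z-z^k.$$
For $k\ge5$, the first and last nonzero coefficients are negative and the rest are positive. By Descartes' rule of signs there are at most two positive roots, and one of them is $1$. Since $G_k'(0)<1$ and $G_k'(1)=0$, the polynomial is negative just above $0$ and positive just below $1$. So there is exactly one root $z_k\in(0,1)$.

Iterates of $G_k$ therefore tend to $0$ from below $z_k$, and to $1$ from above it. The function $x\mapsto\mu_0(J_x)$ is continuous and strictly decreasing from $1$ to $0$, so $x^*$ is well defined. By Lemma 5, $\mu_t(J_x)\to0$ for $x>x^*$ and $\mu_t(J_x)\to1$ for $x<x^*$. Invariance under $\sigma$ splits the mass equally. ∎

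For example, $z_5=\sqrt{3/7}$. A balanced start with support $J$ always exists: average the uniform distribution on $[l,m]$ with its image under $\sigma$. This completes the proof of Theorem 1.

## 5 Variants of the replicator dynamics

**Variable candidate counts.** Suppose each election has $k\ge2$ candidates with probability $\pi_k$, where $\pi$ has finite support. Let $G=\sum_k\pi_kG_k$. We say that convergence is *universal* if $\mu_t\to\delta_m$ for every $\mu_0$ whose support contains $m$.

**Theorem 8.** *Fix any electorate.*

*(a) Under a runoff rule, convergence is universal if and only if $G(z)>z$ for all $z\in(0,1)$.*

*(b) Under plurality, convergence is universal if $G(z)>z$ for all $z\in(0,1)$ and $G'(0)>1$.*

*(c) Under plurality, suppose the electorate is symmetric about $1/2$ and $G(z)<z$ for some $z\in(0,1)$. Then no symmetric atomless start converges to the median.*

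Mixtures of three, four, and five candidates were simulated in [19]. For these, Table 1 shows that convergence is universal if $4\pi_3>3\pi_5$, and that (c) applies if $4\pi_3<3\pi_5$. The share of four-candidate elections does not enter either condition.

**Higher dimensions.** On a line, a tight cluster of moderates always has a member who keeps almost half the vote against an outsider. In the plane, the cluster can split that half among its members.

Let the policy space be $[-1,1]^d$ with $d\ge2$, and let $\tau$ exchange the first two coordinates. Voters are Euclidean, with a bounded positive density that is invariant under $v\mapsto-v$ and under $\tau$.

**Theorem 9.** *Let $\mu_0$ be atomless, $\tau$-invariant, and of full support. Under plurality, $\mu_t\to\delta_0$ for $k=2$. For every $k\ge3$, $\mu_t$ does not converge to any point mass.*

In particular, this covers uniform voters with a uniform start on the cube.

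## 6 Discussion

The threshold between four and five candidates is a property of one-dimensional competition. It does not depend on the shape of the electorate, on symmetry, or on the choice between plurality and runoffs. Up to four candidates, imitation gives a prediction with essentially the generality of the classical median voter theorem.

We have not classified the long-run behavior for $k\ge5$ from arbitrary starts. Theorem 6 shows that any such classification must allow oscillation and chaos. We do not know whether oscillation persists for typical starts of full support. For plurality, Theorem 8 also leaves open the borderline mixtures, where $G$ is tangent to the diagonal, and part (c) assumes a symmetric electorate. Finally, all our elections share one electorate. Letting the median vary between districts would be a natural next step.

## A Additional proofs

### A.1 Proofs from Section 2

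*Proof of Theorem 5.* In both regions $z\le7/68<1/9$, so it suffices to show that each region is invariant. Write $p=1-q$. Lemma 4 gives
$$z^+\le p^k-(p-z)^k+(q+z)^k-q^k-z^k. \tag{7}$$
For fixed $q$, the right side of (7) increases with $z$, and the lower bound on $q^+$ decreases with $z$. So we may evaluate both bounds at the largest allowed $z$.

*Case $k=5$.* We have $g_5(1/3)=1/3$ and $g_5'(1/3)=-25/27$. On $|q-1/3|\le1/200$, the second derivative $g_5''=-40p^3+60qp^2+20q^3$ has absolute value below $2.6$. So $|g_5'|<0.94$ there. Since $20qpz^3\le5/30^3<0.0002$, Lemma 4 gives
$$|q^+-1/3|\le0.0047+0.0002<1/200.$$

The right side of (7) equals
$$z\left[5(p^4+q^4)-10z(p^3-q^3)+10z^2(p^2+q^2)-5z^3(p-q)+z^4\right].$$
On our range of $q$, we have $5(p^4+q^4)\le1.076$, $p^3-q^3\ge0.25$, and $p^2+q^2\le0.56$. At $z=1/30$, the last two terms in the bracket have a negative sum. The bracket is therefore at most $1.076-0.25/3+0.56/90<1$. Hence $z^+\le1/30$.

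*Case $k\ge6$.* First,
$$q^+\le(1-1/k)^{k-1}+q^k\le(5/6)^5+(7/17)^6<7/17.$$
Next, let $u=q/(4p)\le7/40$, so that $z\le up$. By (7) and Lemma 4,
$$z^+\le p^k\left[1-(1-u)^k+(5^k-4^k)u^k\right],\qquad q^+/4\ge p^k\left[ku-k(k-1)u^{k-1}\right].$$
To get $z^+\le q^+/4$, it suffices to show
$$(1-u)^k-1+ku\ \ge\ (5^k-4^k)u^k+k(k-1)u^{k-1}.$$
The left side increases with $k$. At $k=6$ it is at least $15u^2-20u^3\ge11.5u^2$. The right side is at most
$$u^2\left[25(7/8)^{k-2}-16(7/10)^{k-2}+k(k-1)(7/40)^{k-3}\right].$$
In this bracket, the difference of the first two terms decreases in $k$ for $k\ge6$, and so does the third term. At $k=6$ they are below $10.82$ and $0.17$, respectively. So the bracket is below $11$. ∎

### A.2 Proofs from Section 3

*Proof of Theorem 6.* The recursion is Lemma 4 with $z=0$. Part (a) follows from $g_5(1/3)=1/3$ and $g_5'(1/3)=-25/27$.

(b) We show that every fixed point is repelling. At $0$ and $1$ the derivative is $k$. An interior fixed point satisfies $h(q)=1$, where
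$$h(q)=k(1-q)^{k-1}+q^{k-1}.$$
The function $h$ is convex, $h(1)=1$, and $h(1/3)\le193/243<1$ for $k\ge6$. Hence $q<1/3$. Using $h(q)=1$, we compute
$$g_k'(q)=1+qh'(q)=1-(k-1)\,\frac q{1-q}\,(1-q^{k-2}).$$
Since $k(1-q)^{k-1}<1$, we have
$$(k-1)\frac q{1-q}>(k-1)\big(k^{1/(k-1)}-1\big).$$
The right side exceeds $2.15$ for $k=6$ and $k=7$, and exceeds $\ln k>2.07$ for $k\ge8$. Also $1-q^{k-2}\ge80/81$. Therefore $g_k'(q)<-1$.

A convergent orbit must tend to a fixed point, and it can tend to a repelling one only by landing on it. Since $g_k$ is a nonconstant polynomial, this happens for only countably many $q_0$. Since $L$ and $R$ are disjoint and closed, convergence of $\mu_t$ would imply convergence of $q_t$.

(c) We use the theorem of Li and Yorke [13]; see also [18] for the statement about periods. Suppose a continuous self-map $g$ of an interval has a point $a$ with
$$g^3(a)\le a<g(a)<g^2(a).$$
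Then $g$ has orbits of every period. It also has an uncountable set of points, any two of whose orbits have distance with $\liminf$ zero and $\limsup$ positive.

Let $k\ge18$ and $c=g_k(1/k)=(1-1/k)^{k-1}+k^{-k}$, so that $1/e<c<0.4$. By continuity, some $a\in(0,1/k)$ has $g_k(a)=1/k$. Since $g_k(q)\le kq$, we have $a\ge k^{-2}$. The function $q(1-q)^{k-1}$ decreases for $q>1/k$, so
$$k^2g_k(c)\le k^3e^{-1}(1-e^{-1})^{k-1}+k^2(0.4)^k.$$
The right side is below $0.89$ at $k=18$ and decreases thereafter. Hence $g_k^3(a)=g_k(c)<k^{-2}\le a$, as required. ∎

### A.3 Proofs from Section 5

*Proof of Theorem 8.* (a) Averaging Lemma 5 over $k$ gives $\mu_{t+1}(J_x)\ge G(\mu_t(J_x))$, with equality for balanced distributions. If $G(z)>z$ on $(0,1)$, the proof of Theorem 7(a) applies.

Conversely, suppose $G(z^*)\le z^*$ for some $z^*\in(0,1)$. Take a balanced $\mu_0$ with support $J$, and choose $x$ with $\mu_0(J_x)=z^*$. Since $G$ is non-decreasing, $\mu_t(J_x)\le z^*$ for all $t$.

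(b) If $\pi_2=1$, use Theorem 2. Otherwise, average (4) and (5) over $k$. This gives the inequalities required by Lemma 3, with $G^-=\sum_k\pi_kG_k^-$ and $D=\sum_k\pi_kk(k-1)$. We take $\varphi=\ln$.

The polynomial $(G(z)-z)/(z(1-z))$ is positive on $(0,1)$ by assumption. It equals $G'(0)-1>0$ at $0$, and $1-G'(1)=1$ at $1$. So it lies between two positive constants on $[0,1]$. This gives $\ln(G(z)/z)\ge\alpha(1-z)$ for some $\alpha>0$.

Next,
$$G_k^-(z)=z^k+2\sum_{j=1}^{k-2}\binom kj z^j\Big(\frac{1-z}2\Big)^{k-j}.$$
Some $k\ge3$ has $\pi_k>0$, so the polynomial $G^-(z)/z$ is positive on $[0,1]$. Its logarithm is therefore Lipschitz, and it vanishes at $1$. This gives $\beta$, and Lemma 3 applies.

(c) Symmetry of the electorate means $M(1-y,1-x)=1-M(x,y)$, so every $\mu_t$ is symmetric. Let $K$ be the largest candidate count, and let $W$ be a moderate open interval centered at $1/2$. For any centered interval $I\subset W$, Lemma 1 and the equality case of (1) give
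$$\mu_{t+1}(I)\le G(\mu_t(I))+K(1-\mu_t(W)).$$
Let $G(z^*)<z^*$, and suppose $\mu_t\to\delta_{1/2}$. Choose $T$ so that the last term is at most $z^*-G(z^*)$ for all $t\ge T$. Since $\mu_T$ is atomless, some centered open interval $I\subset W$ has $\mu_T(I)\le z^*$. By induction, $\mu_t(I)\le z^*$ for all $t\ge T$, a contradiction. ∎

*Proof of Theorem 9.* Let $\nu$ be the voter distribution. By central symmetry and positivity, a point closer to the origin wins a strict majority against a farther one. For $k=2$, the mass outside any ball about $0$ is thus squared in each generation, so $\mu_t\to\delta_0$.

Now let $k\ge3$, and suppose $\mu_t\to\delta_c$. Every $\mu_t$ is atomless, $\tau$-invariant, and of full support. We will find a neighborhood $W$ of $c$ and a disjoint open ball $S$ with the following property. For every $t$, a candidate in $S$ wins with probability at least $1/2$, conditional on all other candidates lying in $W$. This implies
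$$\mu_{t+1}(S)\ge\tfrac k2\,\mu_t(W)^{k-1}\mu_t(S).$$
Since $\mu_t(W)\to1$ and $k/2>1$, the positive quantity $\mu_t(S)$ then grows without bound, a contradiction.

If $c\ne0$, take small balls $S$ about $0$ and $W$ about $c$. A strict majority of voters prefers all of $S$ to all of $W$, so the candidate in $S$ always wins.

If $c=0$, define
$$\gamma=\min\big\{\nu(v_1<0,\ v\cdot u>0)\ :\ |u|=1,\ |u_1|\le1/\sqrt2\big\}.$$
Each of these wedges has positive measure, so $\gamma>0$ by compactness. For a small $\rho>0$, let $S$ and $W$ be the balls of radius $\rho^2$ about $\rho e_1$ and $0$.

Inside the cube, the bisector of any $x\in S$ and $y\in W$ lies within $O(\rho)$ of the hyperplane $v_1=0$. The voter density is bounded, so the candidate $x$ receives at least $1/2-O(\rho)$.

Consider a candidate $y\in W$. Suppose some other candidate $y'\in W$ has $|y_1'-y_1|\le|y_2'-y_2|$. Then $u=(y'-y)/|y'-y|$ has $|u_1|\le1/\sqrt2$. Every voter for $y$ satisfies $v_1\le O(\rho)$ and $v\cdot u\le\rho^2$. So $y$ receives at most $1/2-\gamma+O(\rho)$, which is less than the share of $x$ when $\rho$ is small.

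Hence $x$ wins unless the following event $B$ occurs: some candidate $y\in W$ has $|y_1'-y_1|>|y_2'-y_2|$ for every other candidate $y'\in W$. Let $B'$ be the same event with the first two coordinates exchanged. The two events have equal probability by $\tau$-invariance.

They are also disjoint. There are at least two candidates in $W$, so one candidate cannot witness both events. Two different witnesses would impose opposite inequalities on the pair they form. Thus $B$ has probability at most $1/2$, as required. ∎
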